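\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\xa}{(\underline X,\underline A)}
\newcommand{\Zh}{\widehat Z}
\newcommand{\zk}{Z(K;\xa)}
\newcommand{\zkh}{\widehat Z(K;\xa)}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
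\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Polyhedral products without freeness]
{The cohomology of polyhedral products without freeness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N10, 55T25, 55U25. Secondary: 55N20, 55S10}
\keywords{polyhedral products, cohomology, torsion, spectral sequences,
K\"unneth theorem, Steenrod operations}

\begin{abstract}
This paper expresses the homology and cohomology of a polyhedral product
$\zk$ through the long exact sequences of the pairs $(X_i,A_i)$. The
results fall into three groups.
\begin{enumerate}
\item For all CW pairs, the integral homology and cohomology are computed
by an explicit complex. It is made from the links in $K$ and from the
kernel, image, cokernel and three extension classes of each exact sequence.
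\item No smaller invariant will do. Two finite pairs give the same homology
in all polyhedral products exactly when their exact sequences are
$p$-adically isomorphic for every prime $p$.
\item In generalized cohomology there is a K\"unneth spectral sequence
whose $E_2$ term is a functor of the exact sequences. Under a flatness
condition its edge map is a natural isomorphism. For pairs of finite type
this isomorphism gives $H^*(\zk;\F_p)$ as an algebra over the Steenrod
algebra.
\end{enumerate}
\end{abstract}

\maketitle

\section{\bf Introduction}

This article concerns the polyhedral product $\zk$ and the polyhedral smash
product $\zkh$ of arbitrary CW pairs. Notation and precise statements are
collected in Section \ref{sec:results}.

Bahri, Bendersky, Cohen and Gitler filtered these spaces one simplex at a
time \cite[Theorem 2.15]{bbcg}. From the resulting spectral sequence they
derived a direct sum formula for a multiplicative cohomology theory $h^*$
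\cite[Theorem 5.4]{bbcg}. Its ingredients are the links in $K$ and the
kernel, image and cokernel of $h^*(X_i)\to h^*(A_i)$. The formula has two
limitations.
\begin{enumerate}
\item The kernel, image and cokernel must be free. Over $\Z$ this already
excludes a M\"obius band and its boundary.
\item The formula depends on a choice of splittings and is not natural
\cite[Remark 5.12]{bbcg}. In particular it does not give the action of
cohomology operations.
\end{enumerate}

Theorem \ref{thm:complex} removes the first limitation for ordinary
homology and cohomology over a principal ideal domain, and Theorem
\ref{thm:converse} identifies exactly which information about a pair the
integral answer depends on. For generalized cohomology, Theorem
\ref{thm:kunneth} replaces the direct sum by a natural tensor product, and
Theorem \ref{thm:ss} gives a spectral sequence which needs no freeness.
Products and operations are described in Theorem \ref{thm:products}.

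The closest other work is that of Zheng \cite{z1,z2,z3}, who computes the
ordinary cohomology ring over a field, and over $\Z$ when the kernel, image
and cokernel above are free. The model of a pair in Section
\ref{sec:complex} extends his character chain complex. The Cartan formula
of \cite{cartan} allows torsion for wedge decomposable pairs, whose exact
sequences split. For general pairs it is proved over a field, and its
authors point out that the isomorphism need not respect products or Steenrod
operations. Steenrod squares are computed in \cite{steenrod} for the pairs
$(X,*)$, for moment-angle complexes and for certain polyhedral joins. To my
knowledge, general pairs with non-split exact sequences have not been
treated before, nor has the Steenrod action for general pairs.

Three ideas are borrowed. Treating a long exact sequence as a module over a
cyclic quiver algebra, and resolving it in one step, comes from the
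universal coefficient theorems of Bonkat \cite{bonkat} and Meyer--Nest
\cite{mn} for $C^*$-algebras. The construction in Section \ref{sec:ss} is a
several-variable form of the one in \cite[Chapter IV]{ekmm}. The counting
argument in Section \ref{sec:converse} is due to Lov\'asz \cite{lovasz}.

\section{\bf Definitions and main results}\label{sec:results}

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$. It contains the
empty simplex and may have ghost vertices. Let
$\xa=\{(X_i,A_i)\}_{i=1}^m$ be pointed CW pairs. Products carry the
compactly generated topology.

\begin{defin}
For $\tau\subset[m]$, let $Y_i^\tau$ be $X_i$ if $i\in\tau$ and $A_i$
otherwise. Set
\[
\zk=\bigcup_{\tau\in K}\prod_{i=1}^m Y_i^\tau,\qquad
\zkh=\bigcup_{\tau\in K}\bigwedge_{i=1}^m Y_i^\tau .
\]
\end{defin}

Adding disjoint base points gives
$\zk_+=\Zh(K;(\underline X_+,\underline A_+))$. Results are therefore stated
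for $\Zh$ only. Each holds for $Z$ once reduced groups are replaced by
unreduced ones.

\begin{defin}
For disjoint $\sigma,J\subset[m]$ put
\[
N(\sigma,J)=\{\rho\subset J\mid \rho\cup\sigma\in K\}.
\]
This is the link of $\sigma$ restricted to $J$, and it is void if
$\sigma\notin K$. For a word $\eps\in\{b,c,e\}^m$ write
$N_\eps=N(\sigma,J)$, where $\sigma=\{i\mid\eps_i=c\}$ and
$J=\{i\mid\eps_i=e\}$.

In the exterior algebra on generators $s_1,\dots,s_m$ of degree one, let
$\NN_\eps$ be the span of the monomials $s_\rho$ with $\rho\in N_\eps$. Let
$\partial_i$ be the derivation with $\partial_is_i=1$ and
$\partial_is_j=0$ for $j\ne i$. With the differential $\sum\partial_i$,
$\NN_\eps$ is the augmented chain complex of $N_\eps$, shifted up by one.
\end{defin}

Take coefficients in a principal ideal domain $\kk$.

\begin{defin}\label{def:data}
For a pair $(X,A)$, let $E$, $B$ and $C$ be the kernel, image and cokernel
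of $\wt H_*(A)\to\wt H_*(X)$. The long exact sequence amounts to three
extensions
\begin{equation}\label{eq:ext}
\begin{gathered}
0\to E_n\to\wt H_n(A)\to B_n\to0,\\
0\to B_n\to\wt H_n(X)\to C_n\to0,\\
0\to C_{n+1}\to H_{n+1}(X,A)\to E_n\to0 .
\end{gathered}
\end{equation}
For $Y=E,B,C$ choose a free presentation
$0\to Y^1\xrightarrow{d}Y^0\xrightarrow{\pi}Y\to0$. Regard
$\bY=Y^0\oplus Y^1$ as a chain complex, with the generators of $Y_n$ in
degree $n$ and the relations in degree $n+1$. Choose lifts of $\pi$,
\[
t_B\colon B^0\to\wt H_*(A),\qquad t_C\colon C^0\to\wt H_*(X),\qquad
t_E\colon E^0\to H_{*+1}(X,A),
\]
and homomorphisms $\alpha\colon B^1\to E^0$, $\beta\colon C^1\to B^0$,
$\gamma\colon E^1\to C^0$ with
\begin{equation}\label{eq:cocycles}
t_Bd=\pi\alpha,\qquad t_Cd=\pi\beta,\qquad t_Ed=\pi\gamma .
\end{equation}
Thus $\alpha,\beta,\gamma$ are cocycles representing the extensions
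\eqref{eq:ext}. Extend them by zero on $B^0,C^0,E^0$. Their degrees are
$-1,-1,0$.
\end{defin}

\begin{defin}\label{def:T}
Make these choices for each pair $(X_i,A_i)$. For a word $\eps$, let
$\bY_\eps$ be the tensor product whose $i$-th factor is $\bB_i$, $\bC_i$ or
$\bE_i$ according as $\eps_i$ is $b$, $c$ or $e$. Define
\begin{equation}\label{eq:T}
\TT(K)=\bigoplus_{\eps}\NN_\eps\otimes\bY_\eps,\qquad
D=\sum_{i=1}^m\bigl(\partial_i+d_i-\alpha_i-\beta_i+\partial_i\gamma_i\bigr).
\end{equation}
Here $d_i,\alpha_i,\beta_i,\gamma_i$ act on the $i$-th factor of $\bY_\eps$
with the Koszul sign rule, and $\alpha_i,\beta_i,\gamma_i$ vanish on factors
of the wrong type. The last three terms of $D$ change the letter $\eps_i$.
On the links they act as follows.
\begin{enumerate}
\item $\alpha_i$ changes $b$ to $e$ and uses
$N(\sigma,J)\subset N(\sigma,J\cup i)$.
\item $\beta_i$ changes $c$ to $b$ and uses
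$N(\sigma,J)\subset N(\sigma- i,J)$.
\item $\partial_i\gamma_i$ changes $e$ to $c$, and $\partial_i$ takes chains
of $N(\sigma,J)$ to chains of $N(\sigma\cup i,J-i)$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:complex}
For every $K$ and all pointed CW pairs $\xa$, the reduced cellular chain
complex $\wt C_*(\zkh;\kk)$ is chain homotopy equivalent to $(\TT(K),D)$.
The equivalence is natural for inclusions of simplicial complexes on $[m]$.
\end{thm}

No freeness, splitting, finiteness or connectivity is assumed.

\begin{cor}\label{cor:invariance}
\begin{enumerate}
\item Up to isomorphism, the homology and cohomology of $\zkh$ with
coefficients in any $\kk$-module depend only on $K$ and on the isomorphism
classes of the long exact $\kk$-homology sequences of the pairs.
\item If the extensions \eqref{eq:ext} split for every pair, then
\[
\wt H_*(\zkh)\cong\bigoplus_\eps H_*(\NN_\eps\otimes\bY_\eps).
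\]
\end{enumerate}
\end{cor}

When all $E_i,B_i,C_i$ are free, part (2) is the homology form of
\cite[Theorem 5.4]{bbcg} and of \cite[Theorem 3.12]{z3}. Part (1) has the
following converse, in which $\Z_p$ denotes the $p$-adic integers.

\begin{thm}\label{thm:converse}
For finite pointed CW pairs $(X,A)$ and $(X',A')$ the following are
equivalent.
\begin{enumerate}
\item For every prime $p$, their reduced long exact homology sequences with
coefficients in $\Z_p$ are isomorphic.
\item In every polyhedral smash product of finite pairs, replacing $(X,A)$
by $(X',A')$ at a vertex preserves the isomorphism type of the integral
homology.
\item Statement \textup{(2)} holds when $K$ consists of two disjoint points.
\end{enumerate}
\end{thm}

Now let $h^*$ be represented by a homotopy associative and commutative ring
spectrum $h$. In this setting modules are graded, and unadorned tensor
products are taken over the coefficient ring $h^*$.

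\begin{defin}
Let $\Lambda$ be the graded ring which is free abelian on orthogonal
idempotents $1_b,1_c,1_e$ with sum $1$ and on elements
\[
\ell\in1_b\Lambda1_c,\qquad\iota\in1_e\Lambda1_b,\qquad
\delta\in1_c\Lambda1_e
\]
of degrees $0,0,1$. The product of any two of $\ell,\iota,\delta$ is zero.
Put $\Lambda_h=h^*\otimes_\Z\Lambda$. The exact sequence
\[
\cdots\to\wt h^*(X_i/A_i)\xrightarrow{\ell}\wt h^*(X_i)\xrightarrow{\iota}
\wt h^*(A_i)\xrightarrow{\delta}\wt h^{*+1}(X_i/A_i)\to\cdots
\]
is a left $\Lambda_h$-module $L_i$, with $1_cL_i=\wt h^*(X_i/A_i)$,
$1_bL_i=\wt h^*(X_i)$ and $1_eL_i=\wt h^*(A_i)$.

For any left $\Lambda_h$-module $L$ put
\[
B(L)=1_bL/\ell L,\qquad C(L)=1_cL/\delta L,\qquad E(L)=1_eL/\iota L .
\]
For $L=L_i$ these are the image, kernel and cokernel of
$\wt h^*(X_i)\to\wt h^*(A_i)$.
\end{defin}

\begin{defin}\label{def:H}
Let $P_b=(S^0,S^0)$, $P_c=(S^0,*)$ and $P_e=(D^1,S^0)$, and let $P$ be their
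wedge. Put
\[
\HH(K)=\wt h^*(\Zh(K;P,\dots,P))=\bigoplus_\eps\HH_\eps,\qquad
\HH_\eps=\wt h^*(\Zh(K;P_{\eps_1},\dots,P_{\eps_m})).
\]
It is shown in Section \ref{sec:pairs} that
$\HH_\eps=\wt h^*(\Sigma|N_\eps|)$ and that $\HH(K)$ is a right
$\Lambda_h^{\otimes m}$-module. For projective resolutions $F_i\to L_i$ set
\[
\Tor_s(K;\underline L)=H_s\bigl(\HH(K)\otimes_{\Lambda_h^{\otimes m}}
(F_1\otimes\dots\otimes F_m)\bigr).
\]
\end{defin}

\begin{thm}\label{thm:kunneth}
There is a homomorphism
\[
\kappa\colon\HH(K)\otimes_{\Lambda_h^{\otimes m}}
(L_1\otimes\dots\otimes L_m)\longrightarrow\wt h^*(\zkh),
\]
natural for all maps of pairs and for inclusions of complexes on $[m]$.
It is an isomorphism provided that
\begin{enumerate}
\item the modules $B(L_i)$, $C(L_i)$, $E(L_i)$ are flat over $h^*$, and
\item the external product
$\bigotimes_i\wt h^*(Y^\tau_i)\to\wt h^*(\bigwedge_iY_i^\tau)$ is an
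isomorphism for each $\tau\in K$.
\end{enumerate}
\end{thm}

By the usual K\"unneth theorem, (2) follows from (1) for finite pairs. Both
conditions hold for pairs of finite type and ordinary cohomology over a
field.

\begin{thm}\label{thm:ss}
Let $h$ be an $E_\infty$ ring spectrum and let the pairs be finite.
\begin{enumerate}
\item There is a strongly convergent spectral sequence, natural from $E_2$
on, with edge homomorphism $\kappa$ and
\[
E_2^{-s,t}=\Tor_s(K;\underline L)^t\Longrightarrow\wt h^{t-s}(\zkh).
\]
\item If $B(L_i),C(L_i),E(L_i)$ have flat dimension at most $f_i$, then
$E_2^{-s,*}=0$ for $s>f_1+\dots+f_m$.
\item Suppose that graded submodules of free $h^*$-modules are free, as in
complex $K$-theory. Then the $h^*$-module $\wt h^*(\zkh)$ is determined up
to isomorphism by $K$ and the isomorphism classes of the $L_i$.
\end{enumerate}
\end{thm}

Multiply letters by taking $b$ as the unit and setting $cc=c$, $ee=e$ and
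$ce=ec=0$. Multiply words letter by letter. The cup products of $X_i$, $A_i$
and $X_i/A_i$, with the action of $\wt h^*(X_i)$ on the other two, give
pairings $1_\eta L_i\otimes1_{\eta'}L_i\to1_{\eta\eta'}L_i$ for letters
$\eta,\eta'$. A pairing
$*\colon\HH_\eps\otimes\HH_{\eps'}\to\HH_{\eps\eps'}$, which does not involve
the pairs, is recalled in Section \ref{sec:products}.

\begin{thm}\label{thm:products}
Let $u\in\HH_\eps$, $v\in\HH_{\eps'}$, $x_i\in1_{\eps_i}L_i$ and
$y_i\in1_{\eps'_i}L_i$.
\begin{enumerate}
\item With the Koszul sign of the rearrangement,
\begin{multline*}
\kappa(u\otimes x_1\otimes\dots\otimes x_m)\cdot
\kappa(v\otimes y_1\otimes\dots\otimes y_m)\\
=\pm\,\kappa\bigl((u*v)\otimes x_1y_1\otimes\dots\otimes x_my_m\bigr).
\end{multline*}
The product is zero if $\eps_i\eps_i'=0$ for some $i$.
\item If $\theta\colon h\to h'$ is a map of ring spectra, then
\[
\theta\kappa(u\otimes x_1\otimes\dots\otimes x_m)=
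\kappa(\theta u\otimes\theta x_1\otimes\dots\otimes\theta x_m).
\]
\item For $h=H\F_p$, the map $\kappa$ is linear over the Steenrod algebra,
which acts on tensors by the Cartan formula.
\end{enumerate}
In particular, for all pairs of finite type, $\kappa$ determines
$\wt H^*(\zkh;\F_p)$ as an algebra over the Steenrod algebra.
\end{thm}

\section{\bf A chain complex for $\zkh$}\label{sec:complex}

Theorem \ref{thm:complex} is proved by replacing each pair with a model
built from Definition \ref{def:data}. For a single pair $(X,A)$ put
\[
M'=\bE\oplus\bB\ \subset\ M=\bE\oplus\bB\oplus\bC\oplus s\bE ,
\]
where $s$ has degree one. For $x\in\bE$, $y\in\bB$ and $z\in\bC$ put
\begin{equation}\label{eq:model}
\begin{gathered}
Dx=dx,\qquad Dy=dy-\alpha y,\qquad Dz=dz-\beta z,\\
D(sx)=x-s\,dx+\gamma x .
\end{gathered}
\end{equation}
The maps $d,\alpha,\beta,\gamma$ take values in $E^0\oplus B^0\oplus C^0$
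and vanish there. Hence $D^2=0$ on $\bE\oplus\bB\oplus\bC$, and
$D^2(sx)=dx-dx=0$. So $M$ is a chain complex and $M'$ is a subcomplex.

\begin{lem}\label{lem:model}
There is a chain homotopy equivalence of pairs
\[
\varphi\colon(M,M')\to(\wt C_*(X),\wt C_*(A)).
\]
\end{lem}

\begin{proof}
Define $\varphi$ on basis elements, beginning with generators.
\begin{enumerate}
\item For $g\in B^0$, let $\varphi(g)$ be a cycle of $A$ representing
$t_Bg$.
\item For $g\in C^0$, let $\varphi(g)$ be a cycle of $X$ representing
$t_Cg$.
\item For $g\in E^0$, let $\varphi(sg)$ be a relative cycle representing
$t_Eg$, and put $\varphi(g)=\partial\varphi(sg)$. This is a cycle of $A$
representing $\pi g$.
\end{enumerate}
The relations are treated by means of \eqref{eq:cocycles}.
\begin{enumerate}
\item[(4)] For $r\in B^1$, the cycle $\varphi(dr-\alpha r)$ represents
$t_Bdr-\pi\alpha r=0$ in $\wt H_*(A)$. Let $\varphi(r)$ be a chain of $A$
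with this boundary.
\item[(5)] For $r\in C^1$, the cycle $\varphi(dr-\beta r)$ represents
$t_Cdr-\pi\beta r=0$ in $\wt H_*(X)$. Let $\varphi(r)$ be a chain of $X$
with this boundary.
\item[(6)] For $r\in E^1$, the relative cycle $\varphi(s\,dr-\gamma r)$
represents $t_Edr-\pi\gamma r=0$ in $H_*(X,A)$. It therefore equals
$a-\partial w$ for chains $a$ of $A$ and $w$ of $X$. Put $\varphi(r)=a$ and
$\varphi(sr)=w$.
\end{enumerate}
In case (6), $\partial\varphi(sr)=\varphi(r-s\,dr+\gamma r)$. Since
$\varphi(\gamma r)$ is a cycle, also
$\partial\varphi(r)=\partial\varphi(s\,dr)=\varphi(dr)$. In the other cases
$\partial\varphi=\varphi D$ by construction. So $\varphi$ is a chain map of
pairs.

The connecting maps of
\[
0\to\bE\to M'\to\bB\to0\qquad\text{and}\qquad
0\to\bC\to M/M'\to s\bE\to0
\]
vanish, because $B^0$ consists of cycles of $M'$ and $sE^0$ consists of
cycles of $M/M'$. By (1)--(3), $\varphi$ maps the resulting short exact
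homology sequences to the first and third sequences of \eqref{eq:ext}, by
the identity at both ends. Thus $\varphi$ is a homology isomorphism on $M'$
and on $M/M'$.

Let $(V,V')$ be the mapping cone of $\varphi$. The complexes $V'$ and $V/V'$
are free, acyclic and bounded below, hence contractible. A contractible free
complex is projective in the category of complexes, so
$V\cong V'\oplus V/V'$ as complexes. It follows that $V$ has a contraction
preserving $V'$. Its components give a homotopy inverse of $\varphi$ and the
two homotopies, all preserving the subcomplexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Given pairs of free chain complexes $(V_i,V_i')$, with $V_i'$ a summand in
each degree, let $\mathcal Z(K;\underline V)\subset\bigotimes V_i$ be the sum
over $\tau\in K$ of the tensor products having $V_i$ in the places
$i\in\tau$ and $V_i'$ elsewhere. A map or a homotopy of pairs in the $i$-th
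place preserves each of these tensor products. Hence homotopy equivalences
of pairs induce a homotopy equivalence on $\mathcal Z(K;-)$, compatibly with
inclusions in $K$.

Apart from the base point, the cells of $\zkh$ are the products of cells for
which the set of factors not in $A_i$ is a simplex of $K$. So
$\wt C_*(\zkh)$ is $\mathcal Z(K;-)$ of the pairs
$(\wt C_*(X_i),\wt C_*(A_i))$. By Lemma \ref{lem:model} it is homotopy
equivalent to $\mathcal Z(K;\underline M)$.

Write $s_i$ for the symbol $s$ of $M_i$. Formula \eqref{eq:model} says that
the differential of $M_i$ is
$\partial_i+d_i-\alpha_i-\beta_i+\partial_i\gamma_i$. Moving the $s_i$ to
the front identifies $\bigotimes M_i$ with the sum of the modules
$s_\rho\otimes\bY_\eps$, where $\eps$ corresponds to $(\sigma,J)$ and
$\rho\subset J$. In such a summand the factors outside $M'_i$ are those
indexed by $\rho\cup\sigma$. The summand therefore lies in
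$\mathcal Z(K;\underline M)$ exactly when $\rho\in N_\eps$. Thus
$\mathcal Z(K;\underline M)=\TT(K)$, and the tensor product differential is
\eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:invariance}]
An isomorphism of exact sequences transports the choices of Definition
\ref{def:data}, and the two complexes $\TT(K)$ then coincide. If the
extensions split, take for $t_B,t_C,t_E$ the composites of $\pi$ with
splittings, and take $\alpha=\beta=\gamma=0$.
\end{proof}

\begin{exm}
Let $K$ consist of $m$ disjoint points. Let $X_i$ be the mapping cylinder of
a map of degree $q_i\ge2$ from $A_i=S^1$ to $S^1$. Then $E_i=0$, $B_i=\Z$
and $C_i=\Z/q_i$. The complex $\TT(K)$ has generators $y,z_1,\dots,z_m$ in
degree $m$ and $r_1,\dots,r_m$ in degree $m+1$, with $Dr_i=\pm(q_iz_i-y)$.
Hence
\[
\wt H_m(\zkh)=\langle z_1,\dots,z_m\mid q_1z_1=\dots=q_mz_m\rangle .
\]
For pairwise coprime $q_i$ this group is $\Z$, whereas the direct sum in
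Corollary \ref{cor:invariance}(2) is $\Z\oplus\bigoplus\Z/q_i$. So the new
terms of $D$ matter even when all $X_i$ and $A_i$ are homotopy circles.
\end{exm}

\section{\bf Three elementary pairs}\label{sec:pairs}

The remaining proofs take place in the homotopy category $\mathcal A$ of
diagrams of spectra of the form $A\to X$. An object is still written
$(X,A)$, and a CW pair is identified with its suspension spectrum. Define
\[
\zkh=\hocolim_{\tau\in K}\ \bigwedge_i Y_i^\tau .
\]
For CW pairs this agrees with the earlier definition, since the subcomplexes
indexed by $\tau$ and $\tau'$ intersect in the one indexed by
$\tau\cap\tau'$. The functor $\Zh(K;-)$ preserves cofibre sequences in each
variable. For objects $T_i$ of $\mathcal A$ and spectra $W_i$ there is a
natural equivalence
\begin{equation}\label{eq:pullout}
\Zh(K;T_1\wedge W_1,\dots,T_m\wedge W_m)\simeq
\Zh(K;T_1,\dots,T_m)\wedge W_1\wedge\dots\wedge W_m .
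\end{equation}
Taking the $W_i$ to be spheres shows that graded maps in different variables
commute up to the Koszul sign.

The inclusions of pairs give a cofibre sequence in $\mathcal A$,
\begin{equation}\label{eq:triangle}
P_c\xrightarrow{\ \ell\ }P_b\xrightarrow{\ \iota\ }P_e
\xrightarrow{\ \delta\ }\Sigma P_c .
\end{equation}
Consecutive composites are zero, so $\Lambda$ acts on $P$ by graded
self-maps. Therefore $\Lambda^{\otimes m}$ acts on $\Zh(K;P,\dots,P)$, and
precomposition makes $\HH(K)$ a right $\Lambda_h^{\otimes m}$-module.

This module is combinatorial. A factor $P_b$ deletes a vertex of $K$, and a
factor $P_c$ passes to its link. So
\[
\Zh(K;P_{\eps_1},\dots,P_{\eps_m})=\Zh(N_\eps;(D^1,S^0))
\simeq\Sigma|N_\eps| ,
\]
where $\Sigma|\{\emptyset\}|=S^0$ and the void complex gives a point. The
last equivalence, from \cite{bbcg2}, holds because the defining diagram is
$S^0$ at the empty simplex and contractible elsewhere. For
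$i\notin\sigma\cup J$, the sequence \eqref{eq:triangle} in the $i$-th
variable becomes the link--deletion cofibre sequence
\[
\Sigma|N(\sigma\cup i,J)|\to\Sigma|N(\sigma,J)|\to\Sigma|N(\sigma,J\cup i)| .
\]
Thus $\ell$ and $\iota$ act on $\HH(K)$ by restriction, and $\delta$ acts by
the connecting homomorphism.

In $\mathcal A$ the objects $P_b\wedge h$, $P_e\wedge h$ and $P_c\wedge h$
are the diagrams $h\xrightarrow{=}h$, $h\to*$ and $*\to h$. Maps to them
from $A\to X$ are the same as maps to $h$ from $X$, $A$ and $X/A$
respectively. Consequently
\begin{equation}\label{eq:represent}
L_i=[(X_i,A_i),P\wedge h]^*,
\end{equation}
with $\Lambda$ acting by composition. This fixes the sign of $\delta$.

\section{\bf Recovering the exact sequence}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume (1). By Corollary \ref{cor:invariance} with $\kk=\Z_p$, the two
integral homology groups in (2) become isomorphic after tensoring with
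$\Z_p$, for every $p$. They are finitely generated, so they are isomorphic.
Clearly (2) implies (3).

Assume (3), and let $K$ consist of two points. For $T$ in $\mathcal A$ put
\[
G(T)=\wt H_*(\Zh(K;(X,A),T);\Z),
\]
and define $G'(T)$ in the same way from $(X',A')$. Call $T$ finite if both
of its spectra are finite. A suspension of such an object is a finite CW
pair. So (3) gives an isomorphism of graded groups $G(T)\cong G'(T)$ for
every finite $T$, with no naturality assumed.

The functor $\Zh(K;(X,A),-)$ takes \eqref{eq:triangle} to
$A\to X\to X\cup CA\to\Sigma A$. Hence the left $\Lambda$-modules
$\LL=G(P)$ and $\LL'=G'(P)$ are the integral homology sequences of the two
pairs.

\smallskip
\noindent\emph{Step 1. Let $g\colon T\to U$ be a map of finite objects for
which $G(T)$ and $G(U)$ are finite groups. Then the images of $G(g)$ and
$G'(g)$ have the same order in each degree.}

Let $a_k$ be the order of the image of $G_k(g)$. The exact sequence of the
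cofibre $Cg$ gives
\[
a_k\,a_{k-1}\,|G_k(Cg)|=|G_k(U)|\,|G_{k-1}(T)| ,
\]
and $a_k=1$ for $k\ll0$. The orders for $G'$ satisfy the same recursion.

\smallskip
\noindent\emph{Step 2. For every finite graded right $\Lambda$-module $S$,
the groups $S\otimes_\Lambda\LL$ and $S\otimes_\Lambda\LL'$ have the same
order in each degree.}

Choose $n\ge1$ with $nS=0$, and a presentation $F_1\to F_0\to S\to0$ by
finitely generated free modules. The matrix of the presentation defines a map
$f\colon T_1\to T_0$ between finite wedges of suspensions of $P$, and $G(f)$
is the map $F_1\otimes_\Lambda\LL\to F_0\otimes_\Lambda\LL$. Therefore
\begin{equation}\label{eq:coker}
S\otimes_\Lambda\LL=\coker\bigl(G(T_1)/n\to G(T_0)/n\bigr).
\end{equation}

Let $q\ge1$ annihilate the torsion of $\LL$ and $\LL'$. Let $\mathbb S/n$ be
the mod $n$ Moore spectrum, and let $\rho\colon\mathbb S/nq\to\mathbb S/n$
have degree $1$ on the bottom cell and degree $q$ on the top cell. Consider
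the universal coefficient sequences
\[
0\to G_k(T_1)/j\to G_k(T_1\wedge\mathbb S/j)\to
\{x\in G_{k-1}(T_1)\mid jx=0\}\to0
\]
for $j=nq$ and $j=n$. The map $\rho$ induces reduction on the left terms. On
the right terms it induces multiplication by $q$, which is zero. So the
image of $G(1\wedge\rho)$ is $G(T_1)/n$, and the image of $G(f\wedge\rho)$ is
the image of the map in \eqref{eq:coker}. Thus
\[
|(S\otimes_\Lambda\LL)_k|=\frac{|G_k(T_0)/n|}{|\im G_k(f\wedge\rho)|}.
\]
The same formula holds for $\LL'$ and $G'$, and Step 1 applies to
$f\wedge\rho$.

\smallskip
\noindent\emph{Step 3. For every $n\geq1$, $\LL/n\cong\LL'/n$ as graded
$\Lambda$-modules.}

Let $W$ and $W'$ be the Pontryagin duals of $\LL/n$ and $\LL'/n$. They are
finite right $\Lambda$-modules annihilated by $n$. For any such module $S$,
the group $\Hom_\Lambda(S,W)$ of maps of degree zero is dual to
$(S\otimes_\Lambda\LL)_0$. By Step 2,
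$|\Hom_\Lambda(S,W)|=|\Hom_\Lambda(S,W')|$. Sorting homomorphisms by their
kernels gives
\[
|\Hom_\Lambda(S,W)|=\sum_{S_0\subset S}\operatorname{inj}(S/S_0,W),
\]
where $S_0$ runs over graded submodules and $\operatorname{inj}$ counts
monomorphisms. By induction on $|S|$,
$\operatorname{inj}(S,W)=\operatorname{inj}(S,W')$. Taking $S=W$ and $S=W'$
shows that each of these finite modules embeds in the other. So
$W\cong W'$.

\smallskip
Finally, fix $p$. The sets of isomorphisms $\LL/p^k\to\LL'/p^k$ form an
inverse system of finite nonempty sets, so the limit is nonempty. An element
of the limit is an isomorphism $\LL\otimes\Z_p\cong\LL'\otimes\Z_p$ of
$\Lambda$-modules. This is (1).
\end{proof}

\begin{exm}
Let $\Gamma=\Z/p^3\oplus\Z/p^2\oplus\Z/p$ have generators $x,y,z$. Let
$\Gamma_1=\langle px,z\rangle$ and $\Gamma_2=\langle p^2x,y\rangle$. Realize
each inclusion $\Gamma_j\subset\Gamma$ on $H_2$ by a pair of Moore spaces.
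Both subgroups and both quotients are isomorphic to $\Z/p^2\oplus\Z/p$. So
the two pairs have the same groups $H_*(A)$, $H_*(X)$, $H_*(X,A)$, $E$, $B$
and $C$. Their exact sequences are also isomorphic over every field: both
maps $\Gamma_j/p\to\Gamma/p$ have rank one, and both maps on elements of
order $p$ are injective.

However, $p\Gamma_1\subset p^2\Gamma$ and
$p\Gamma_2\not\subset p^2\Gamma$. By Theorem \ref{thm:converse}, the
integral homology of some polyhedral smash product distinguishes the two
pairs. Hence no formula in these six groups and in data over fields can
replace Theorem \ref{thm:complex}.
\end{exm}

\section{\bf The generalized cohomology of the polyhedral product}
\label{sec:kunneth}

Call a left $\Lambda_h$-module \emph{exact} if $\ell,\iota,\delta$ form an
exact sequence. Projective modules are exact. So is the kernel of an
epimorphism between exact modules, by the long exact homology sequence.

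\begin{lem}\label{lem:flat}
Let $L$ be an exact $\Lambda_h$-module.
\begin{enumerate}
\item If $B(L),C(L),E(L)$ have flat dimension at most $f$ over $h^*$, then
$L$ has flat dimension at most $f$ over $\Lambda_h$.
\item If $B(L),C(L),E(L)$ are projective, then
\[
L\cong\bigl(\Lambda_h1_b\otimes B(L)\bigr)\oplus
\bigl(\Lambda_h1_c\otimes C(L)\bigr)\oplus
\bigl(\Lambda_h1_e\otimes E(L)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The functor $E$ is right exact. On exact modules it is naturally isomorphic
to $\im\delta$, so it also preserves monomorphisms between them. Hence it
preserves short exact sequences of exact modules. The same is true of $B$
and $C$. If $F\to L$ is a projective resolution, all its syzygies are exact,
and so $E(F)$ is a projective resolution of $E(L)$ over $h^*$.

Let $I$ be the ideal generated by $\ell,\iota,\delta$. If a right module $S$
satisfies $S=S1_e$, then $SI=0$ and
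$S\otimes_{\Lambda_h}F=S\otimes E(F)$. Thus
\[
\Tor^{\Lambda_h}_n(S,L)=\Tor_n^{h^*}(S,E(L)),
\]
and likewise for $b$ and $c$. Since $I^2=0$, for an arbitrary $S$ both $SI$
and $S/SI$ are sums of modules of these three kinds. This proves (1).

For (2), sections of the three quotient maps define a map from the right
side to $L$ which is an isomorphism on $B$, $C$ and $E$. It is onto because
$I^2=0$. Its kernel $L'$ is exact, so $B(L')=C(L')=E(L')=0$. Then
$L'=IL'=I^2L'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kunneth}]
By \eqref{eq:represent}, a class $x_i\in L_i$ is a graded map
$(X_i,A_i)\to P\wedge h$. Using \eqref{eq:pullout}, define
$\kappa(u\otimes x_1\otimes\dots\otimes x_m)$ as the composite
\begin{equation}\label{eq:kappa}
\zkh\xrightarrow{\Zh(x_1,\dots,x_m)}\Zh(K;P,\dots,P)\wedge h^{\wedge m}
\xrightarrow{u\wedge1}h^{\wedge(m+1)}\longrightarrow h .
\end{equation}
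This expression is additive in each variable, and it is $h^*$-multilinear
because $h$ is associative and commutative. By functoriality, composing
$x_i$ with $\lambda\in\Lambda$ has the same effect, up to the Koszul sign,
as precomposing $u$ with $\lambda$ in the $i$-th variable. So $\kappa$ is
well defined. It is visibly natural.

Assume (1) and (2). These hypotheses pass to subcomplexes of $K$, and the
proof is an induction on the number of maximal simplices.

Suppose $K$ has a single maximal simplex $\tau$. Put $\eta_i=b$ for
$i\in\tau$ and $\eta_i=e$ otherwise. The larger space of the pair $P$ is
equivalent to $S^0\vee S^0$. Its cohomology is
$[P,P_b\wedge h]^*=1_b\Lambda_h$, with basis $1_b,\ell$. The smaller space
is $S^0\vee S^0$ as well, with cohomology $1_e\Lambda_h$ and basis
$1_e,\iota$. Therefore $\HH(K)=\bigotimes_i1_{\eta_i}\Lambda_h$. The source
of $\kappa$ is then
$\bigotimes_i1_{\eta_i}L_i=\bigotimes_i\wt h^*(Y_i^\tau)$, and $\kappa$ is
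the external product. It is an isomorphism by (2).

Otherwise write $K=K'\cup K''$, where $K''$ is generated by one maximal
simplex and $K'$ by the others. Each of $K'$, $K''$ and $K'\cap K''$ has
fewer maximal simplices than $K$. Applying $\Zh$ to these four complexes
gives a homotopy pushout square, natural in the pairs. So there is a
Mayer--Vietoris sequence of $\Lambda_h^{\otimes m}$-modules
\[
\cdots\to\HH(K)\to\HH(K')\oplus\HH(K'')\to\HH(K'\cap K'')\to\cdots .
\]
Tensoring with $L_1\otimes\dots\otimes L_m$ is the composite of the $m$
functors $-\otimes_{\Lambda_h}L_i$, which are exact by Lemma
\ref{lem:flat}. For fixed $x_1,\dots,x_m$, the first arrow of
\eqref{eq:kappa} is a map of homotopy pushout squares. Hence $\kappa$ maps
the tensored sequence to the Mayer--Vietoris sequence of $\zkh$. The five
lemma completes the induction.
\end{proof}

\begin{remark}
If the modules in (1) are free, substitute Lemma \ref{lem:flat}(2) into the
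source of $\kappa$. The result is
\[
\bigoplus_\eps\wt h^*(\Sigma|N_\eps|)\otimes
\bigotimes_{\eps_i=b}B(L_i)\otimes\bigotimes_{\eps_i=c}C(L_i)\otimes
\bigotimes_{\eps_i=e}E(L_i),
\]
which is \cite[Theorem 5.4]{bbcg}. The K\"unneth isomorphism (2) is used in
that paper too. Naturality is lost only in choosing the sections in Lemma
\ref{lem:flat}(2).
\end{remark}

\section{\bf A spectral sequence for arbitrary finite pairs}\label{sec:ss}

In this section $h$ is an $E_\infty$ ring spectrum. Consider diagrams of
$h$-modules $M=(M^X\to M^A)$. A pair gives the diagram of function spectra
$h^{(X,A)}=(h^X\to h^A)$. Put
\[
Q=h^P,\qquad L(M)=[Q,M]^*,\qquad
\Phi(M_1,\dots,M_m)=\holim_{\tau\in K^{\rm op}}\
M_1^\tau\wedge_h\dots\wedge_hM_m^\tau ,
\]
where $M_i^\tau$ is $M_i^X$ for $i\in\tau$ and $M_i^A$ otherwise.

The summands of $Q$ are $h\xrightarrow{=}h$, $h\to*$ and $*\to h$. So $L(M)$
is the homotopy exact sequence of $M^X\to M^A$, an exact
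$\Lambda_h$-module, and $L(Q)=\Lambda_h$. The functor $L$ detects
equivalences and commutes with sums and with sequential homotopy colimits.
The functor $\Phi$ preserves homotopy colimits in each variable, because a
finite homotopy limit of $h$-modules does so.

Duality of finite $h$-modules preserves smash products and exchanges finite
homotopy colimits with limits. For finite pairs and $M_i=h^{(X_i,A_i)}$ it
therefore gives
\[
L(M_i)=L_i,\qquad \Phi(M_1,\dots,M_m)\simeq h^{\zkh}.
\]
In particular $\pi_{-*}\Phi(Q,\dots,Q)=\HH(K)$. Under this duality $\kappa$
becomes the map
\begin{equation}\label{eq:kappa2}
\HH(K)\otimes_{\Lambda_h^{\otimes m}}\bigotimes_iL(M_i)\to
\pi_{-*}\Phi(M_1,\dots,M_m)
\end{equation}
which applies $\Phi(x_1,\dots,x_m)$ to $u$, with the Koszul sign. This map is
defined for all diagrams $M_i$. Call a diagram \emph{free} if it is a sum of
suspensions of $Q$. Then \eqref{eq:kappa2} is an isomorphism for free
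$M_i$, since it is one for $M_i=Q$ and both sides commute with sums and
suspensions.

\begin{proof}[Proof of Theorem \ref{thm:ss}]
(1) Given $M$, put $R_0=M$. Inductively choose a free diagram $Q_s$ and a map
$Q_s\to R_s$ which is onto on $L$, and let $R_{s+1}$ be its fibre. The
sequences $0\to L(R_{s+1})\to L(Q_s)\to L(R_s)\to0$ splice to a free
resolution of $L(M)$. The maps
\[
M=R_0\to\Sigma R_1\to\Sigma^2R_2\to\cdots
\]
vanish on $L$, so their homotopy colimit is trivial. Let $M^{(s)}$ be the
fibre of $M\to\Sigma^{s+1}R_{s+1}$. Then
\[
M^{(-1)}=*,\qquad M^{(s)}/M^{(s-1)}\simeq\Sigma^sQ_s,\qquad
\hocolim_sM^{(s)}\simeq M,
\]
and the boundary maps between successive quotients induce the differential
of the resolution.

Do this for each $M_i=h^{(X_i,A_i)}$, and call the resolutions $F_i$. Filter
$\Phi(M_1,\dots,M_m)$ by
\[
\Phi^{(s)}=\hocolim_{s_1+\dots+s_m\le s}
\Phi(M_1^{(s_1)},\dots,M_m^{(s_m)}).
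\]
The quotient $\Phi^{(s)}/\Phi^{(s-1)}$ is the sum, over
$s_1+\dots+s_m=s$, of the total cofibres of the cubes obtained by applying
$\Phi$ to the maps $M_i^{(s_i-1)}\to M_i^{(s_i)}$. As $\Phi$ preserves
cofibres in each variable,
\[
\Phi^{(s)}/\Phi^{(s-1)}\simeq\bigvee_{s_1+\dots+s_m=s}
\Phi(\Sigma^{s_1}Q_{1,s_1},\dots,\Sigma^{s_m}Q_{m,s_m}).
\]
The boundary map of such a total cofibre has one component for each of the
$m$ directions of the cube, induced by the boundary map in that variable.
By \eqref{eq:kappa2} and its naturality, the spectral sequence of the
filtration has
\[
(E_1,d_1)\cong\HH(K)\otimes_{\Lambda_h^{\otimes m}}
(F_1\otimes\dots\otimes F_m).
\]
This identifies $E_2$ and the edge map. The filtration starts at $s=0$ and
has homotopy colimit $\Phi(M_1,\dots,M_m)$, so convergence is strong. The
construction is natural in $K$. A map of pairs lifts stage by stage to the
$Q_s$ and $R_s$, and any two lifts induce chain homotopic maps of
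resolutions. This gives naturality in the pairs from $E_2$ on.

(2) By Lemma \ref{lem:flat}, the $f_i$-th syzygy of $L_i$ is flat. The
projection of $F_i$ onto its truncation at that syzygy is a homology
isomorphism of bounded below complexes of flat modules, so it remains one
after tensoring with any complex. Replacing the $F_i$ by their truncations,
one at a time, gives a complex which computes $\Tor_*(K;\underline L)$ and
vanishes above degree $\sum f_i$.

(3) The module $L(R_1)$ is an exact submodule of $L(Q_0)$. Its modules $B$,
$C$, $E$ are isomorphic to the images of $\iota,\ell,\delta$, so they embed
in a free $h^*$-module and are free. By Lemma \ref{lem:flat}(2), $L(R_1)$ is
a sum of shifts of $\Lambda_h1_b$, $\Lambda_h1_c$ and $\Lambda_h1_e$. The
generators define an equivalence $Q'\to R_1$, where $Q'$ is a sum of
suspensions of $h^{P_b}$, $h^{P_c}$ and $h^{P_e}$.

Thus $M$ is the cofibre of a map $Q'\to Q_0$. This map is determined by its
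effect on $L$, since $[Q',Q_0]=\Hom_{\Lambda_h}(L(Q'),L(Q_0))$. If
$L(M)\cong L(M')$, the same resolution serves for both diagrams, and so
$M\simeq M'$. Applying $\Phi$ proves (3).
\end{proof}

\section{\bf Products and operations}\label{sec:products}

For objects of $\mathcal A$ write
$(X,A)\barwedge(X',A')=(X\wedge X',A\wedge A')$. The diagonal of the poset
$K$ induces a natural shuffle map
\[
Sh\colon\Zh(K;\underline T\barwedge\underline T')\to
\Zh(K;\underline T)\wedge\Zh(K;\underline T').
\]
The reduced diagonal of $\zkh$ is $Sh\circ\Zh(\Delta_1,\dots,\Delta_m)$,
where
\[
\Delta_i\colon(X_i,A_i)\to(X_i,A_i)\barwedge(X_i,A_i)
\]
is the reduced diagonal of the pair. This factorization appears in
\cite[Lemma 6.2]{bbcg}, and is checked on each $\bigwedge_iY_i^\tau$.

For letters $\eta,\eta'$ there are evident equivalences
$P_\eta\barwedge P_{\eta'}\simeq P_{\eta\eta'}$, where $P_0=(*,*)$. Define
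\[
u*v=Sh^*(u\times v)\in\HH_{\eps\eps'} .
\]
Suppose that $\eps,\eps'$ correspond to $(\sigma,J),(\sigma',J')$ and that no
letter of $\eps\eps'$ is zero. Only simplices containing $\sigma\cup\sigma'$
contribute to the source of $Sh$. So $u*v$ is obtained by restricting $u$
and $v$ to $N(\sigma\cup\sigma',J)$ and $N(\sigma\cup\sigma',J')$, and taking
their $*$-product, in the sense of \cite{bbcg3}, in the link of
$\sigma\cup\sigma'$.

\begin{proof}[Proof of Theorem \ref{thm:products}]
(1) Smash together the two composites \eqref{eq:kappa} and precompose with the
diagonal. By naturality of $Sh$,
\[
\bigl(\Zh(\underline x)\wedge\Zh(\underline y)\bigr)\circ Sh\circ
\Zh(\underline\Delta)=
\pm\,Sh\circ\Zh\bigl((x_1\barwedge y_1)\Delta_1,\dots,
(x_m\barwedge y_m)\Delta_m\bigr).
\]
Here $(x_i\barwedge y_i)\Delta_i$ maps $(X_i,A_i)$ to
$P_{\eps_i\eps'_i}\wedge h\wedge h$. If $\eps_i\eps_i'=0$ this target is
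trivial, and so is the product. Otherwise, following the map by the
multiplication of $h$ gives the absolute or relative cup product $x_iy_i$.

The $2m+2$ copies of $h$ may be multiplied in any order. Multiply first the
two belonging to each vertex, and the two belonging to $u$ and $v$. The
result is \eqref{eq:kappa} for $u*v$ and the classes $x_iy_i$. The sign comes
from permuting suspension coordinates.

(2) A map of ring spectra commutes with the multiplication in
\eqref{eq:kappa}.

(3) Let $\xi\in H^0(H\F_p;\F_p)$ be the class of the identity. By
\eqref{eq:kappa}, $\kappa(u\otimes x_1\otimes\dots\otimes x_m)$ is the
pullback of $u\times\xi\times\dots\times\xi$ along $\Zh(\underline x)$. Let
$a$ be a Steenrod operation with iterated coproduct
$\sum a_0\otimes\dots\otimes a_m$. By the Cartan formula, $a$ takes this
class to $\sum\pm\,a_0u\times a_1\xi\times\dots\times a_m\xi$. Since
$(1\wedge a_i)\circ x_i$ represents $a_ix_i$, the pullback is
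$\sum\pm\,\kappa(a_0u\otimes a_1x_1\otimes\dots\otimes a_mx_m)$, with Koszul
signs.

The last assertion follows from Theorem \ref{thm:kunneth}.
\end{proof}

\begin{exm}
Let $K$ consist of two points. Let $(X,A)$ be the disc and sphere bundles of
the Hopf line bundle over $S^2$, so that $X/A=\mathbb CP^2$ and
$Z=Z(K;(X,A))$ is the closed $7$-manifold $\partial(X\times X)$. Use
unreduced cohomology. Let $z\in H^2(X,A)$ be the Thom class, and let
$x\in H^3(A)$ satisfy $\delta x=z^2$.

Both $N_{cb}$ and $N_{ce}$ equal $\{\emptyset\}$, so there are classes
\[
a=\kappa(1\otimes z\otimes1)\in H^2(Z),\qquad
a'=\kappa(1\otimes z\otimes x)\in H^5(Z).
\]
As $N_{be}$ is a point, $\delta$ in the first variable takes
$1\in\HH_{ce}$ to a generator $w$ of $\HH_{ee}=\wt H^*(S^1)$. Hence
\[
aa'=\kappa(1\otimes\delta x\otimes x)=\pm\,\kappa(w\otimes x\otimes x),
\]
which generates $H^7(Z)$. In the same way $Sq^2a'\neq0$ modulo $2$. So
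Steenrod operations can move classes between the summands of the direct sum
formula.

The square of $z$ must be taken in $H^*(X,A)$. Taking it in $H^*(X)$, as in
\cite[Theorem 6.1]{bbcg}, would give zero. Zheng \cite{z2} had already shown
that the homomorphism $H^*(X)\to H^*(A)$ does not determine the cohomology
ring of a polyhedral product.
\end{exm}

Without flatness $\kappa$ need not be onto. The ring structure over $\kk$
can then be carried by $\TT(K)$, at the cost of one further choice for each
pair. The argument is that of \cite[Theorem 2.11]{z2}, applied to the models
of Lemma \ref{lem:model}. Let $\psi_i$ be a homotopy inverse of
$\varphi_i$, let $\Delta_i'$ be a cellular approximation of the map of pairs
$\Delta_i$, and put
\[
\nabla_i=(\psi_i\otimes\psi_i)\circ(\Delta'_i)_*\circ\varphi_i\colon
(M_i,M_i')\to(M_i\otimes M_i,M_i'\otimes M_i').
\]

\begin{prop}
For arbitrary pointed CW pairs and every $K$, the shuffled tensor product of
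the $\nabla_i$ restricts to a map $\TT(K)\to\TT(K)\otimes\TT(K)$. It induces
the cup product on $H^*(\Hom(\TT(K),\kk))=\wt H^*(\zkh;\kk)$.
\end{prop}

\begin{proof}
The map $Sh\circ\Zh(\Delta_1',\dots,\Delta_m')$ is cellular. It is homotopic
to the diagonal of $\zkh$, because the homotopies
$\Delta_i'\simeq\Delta_i$ are homotopies of pairs. Transporting its chain map
along the inverse equivalences $\bigotimes\varphi_i$ and
$\bigotimes\psi_i$ gives the stated map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{steenrod} S.~Agarwal, J.~Grbi\'c, M.~Intermont, M.~Jovanovi\'c,
E.~Lagoda and S.~Whitehouse, \emph{Steenrod operations on polyhedral
products}, arXiv:2401.07919.

\bibitem{bbcg} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler,
\emph{A spectral sequence for polyhedral products}, arXiv:1511.08292.

\bibitem{bbcg2} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler,
\emph{The polyhedral product functor: a method of decomposition for
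moment-angle complexes, arrangements and related spaces}, Adv. Math.
\textbf{225} (2010), 1634--1668.

\bibitem{bbcg3} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler,
\emph{Cup-products for the polyhedral product functor}, Math. Proc.
Cambridge Philos. Soc. \textbf{153} (2012), 457--469.

\bibitem{cartan} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler,
\emph{A Cartan formula for the cohomology of polyhedral products and its
application to the ring structure}, arXiv:2009.06818.

\bibitem{bonkat} A.~Bonkat, \emph{Bivariante $K$-Theorie f\"ur Kategorien
projektiver Systeme von $C^*$-Algebren}, Ph.D. thesis, M\"unster, 2002.

\bibitem{ekmm} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May,
\emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys
Monogr. \textbf{47}, Amer. Math. Soc., 1997.

\bibitem{lovasz} L.~Lov\'asz, \emph{Operations with structures}, Acta Math.
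Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{mn} R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological
spaces: filtrated $K$-theory}, arXiv:0810.0096.

\bibitem{z1} Q.~Zheng, \emph{The homology coalgebra and cohomology algebra of
generalized moment-angle complexes}, arXiv:1201.4917.

\bibitem{z2} Q.~Zheng, \emph{The cohomology algebra of polyhedral product
spaces}, arXiv:1206.6629.

\bibitem{z3} Q.~Zheng, \emph{The cohomology algebra of polyhedral product
objects}, arXiv:1804.07907.

\end{thebibliography}

\end{document}
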